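\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{A counter-example for the ergodic Roth theorem in groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct two measure preserving transformations which generate a group of intermediate growth, and for which both double recurrence and the convergence of double ergodic averages fail. So the theorems of Leibman, Bergelson--Leibman and Walsh for nilpotent groups do not extend to groups of subexponential growth. We also determine which Grigorchuk groups satisfy multiple recurrence and mean convergence. The examples come from Toeplitz constructions.
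\end{abstract}

\section{Introduction}\label{sec:1}

Let $G$ be a countable group. By an \emph{action} of $G$ we mean a measure preserving action on a standard probability space $(Y,\nu)$. We say that $G$ has the \emph{multiple recurrence property} if for every action, all $T_1,\dots,T_k\in G$ and every set $A$ with $\nu(A)>0$, there is $n\ge1$ such that
\begin{equation}\label{eq:rec}
\nu(A\cap T_1^{-n}A\cap\dots\cap T_k^{-n}A)>0 .
\end{equation}
We say that $G$ has the \emph{mean convergence property} if for every action, all $T_1,\dots,T_k\in G$ and all $f_1,\dots,f_k\in L^\infty(\nu)$, the averages
\begin{equation}\label{eq:conv}
\frac1N\sum_{n=1}^N f_1(T_1^ny)\cdots f_k(T_k^ny)
\end{equation}
converge in $L^2(\nu)$. The case $k=2$ is known as the ergodic Roth theorem.

For abelian groups, the first property is due to Furstenberg and Katznelson \cite{FK} and the second to Tao \cite{Tao}. For nilpotent groups, Leibman \cite{Lei} proved the first, while the second was proved by Bergelson and Leibman \cite{BL02} for $k=2$ and by Walsh \cite{Wal} for all $k$. Splitting $n$ into residue classes extends these results to virtually nilpotent groups. By Gromov's theorem \cite{Gro}, they therefore hold for all groups of polynomial growth.

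In the other direction, Furstenberg \cite{Fur} observed that both properties may fail for two non-commuting transformations. Bergelson and Leibman \cite{BL04} showed that both fail, with $k=2$, in every finitely generated solvable group of exponential growth. Among solvable groups, growth thus decides the matter. This leads to the following question, which goes back to their work (see \cite{BL04} and the survey \cite{Ber}).

\medskip
\noindent{\bf Question:} {\em Do the recurrence and convergence theorems remain true for groups of intermediate growth, and in particular for the groups of Grigorchuk \cite{Gri}?}
\medskip

For torsion groups the answer is trivially yes, since the sequences $T_i^n$ are periodic. We know of no other earlier result on this question. The more recent counter-examples of Huang, Shao and Ye \cite{HSY} and of Austin \cite{Aus} control the entropy of each transformation, and not the growth of the group.

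Lian and Shi \cite{LS}, adapting a construction from \cite{HLSY}, disproved the polynomial Sarnak conjecture for minimal systems as follows. They start from a counter-example which is not minimal. At step $M$ they overwrite it on short blocks around the multiples of a large period $l_M$. The result is a Toeplitz sequence, hence minimal, and it is still a counter-example because few squares fall into the overwritten blocks. Our construction has a similar feature, with a Schreier graph in place of the sequence. What the overwriting gains for us is subexponential growth, in place of minimality. This gives a negative answer to the question.

\begin{thm}\label{main}
Let $\epsilon>0$. There exist invertible measure preserving transformations $T,S$ of a probability space $(Y,\nu)$, a set $A$ with $\nu(A)=1/4$ and a measurable function $f:Y\to\{-1,1\}$ such that
\begin{enumerate}
\item the group generated by $T$ and $S$ has intermediate growth;
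\item $T^{-n}A\cap S^{-n}A=\emptyset$ for every $n\ne0$;
\item the numbers $\gamma(n)=\int f(T^ny)f(S^ny)\,d\nu(y)$ satisfy
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\gamma(n)=0,\qquad
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\gamma(n)>1-\epsilon .
\]
\end{enumerate}
\end{thm}

Two extensions are proved in Section \ref{sec:general}. In Theorem \ref{thm:seq}, the iterates $n$ are replaced by any sequence tending to infinity, such as the squares or the primes. In Theorem \ref{thm:grig}, we treat the Grigorchuk groups themselves, with the following outcome.

\begin{cor}\label{cor}
For a Grigorchuk group $G_\omega$ the following are equivalent:
\begin{enumerate}
\item $G_\omega$ has the multiple recurrence property;
\item $G_\omega$ has the mean convergence property;
\item $G_\omega$ is a torsion group or is virtually abelian.
\end{enumerate}
\end{cor}

In the remaining groups $G_\omega$, we show that recurrence fails for two transformations and convergence fails for four. Divergence for two transformations is obtained in a new group, built in Section \ref{sec:construction}.

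\section{Preliminaries}

We collect the facts on groups and their actions that are needed below. Groups act on the left, so words are applied from right to left.

\subsection{Growth}

Let $G$ be a finitely generated group and let $B(n)$ be the ball of radius $n$ in a word metric. The group has \emph{subexponential growth} if $\frac1n\log\#B(n)\to0$. It has \emph{intermediate growth} if, in addition, $\#B(n)$ is not bounded by a polynomial. Subexponential growth passes to finitely generated subgroups, quotients and finite direct products.

\subsection{Bernoulli actions and co-induction}\label{sub:bern}

If $G$ acts on a countable set $X$, then it acts on $[0,1]^X$ by $(gy)(x)=y(g^{-1}x)$ and preserves the product of Lebesgue measures. This is the \emph{Bernoulli action over $X$}.

Let $H$ be a subgroup of a countable group $G$, and let $H$ act on $(Y,\nu)$. Choose coset representatives $\rho:G/H\to G$ with $\rho(H)=1$. The formula
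\[
(gy)(u)=\rho(u)^{-1}g\rho(g^{-1}u)\cdot y(g^{-1}u)
\]
defines the \emph{co-induced action} of $G$ on $Y^{G/H}$ with the product measure. The projection to the coordinate $H$ is measure preserving and $H$-equivariant. Hence a counter-example for a quotient of a subgroup of $G$ lifts to a counter-example for $G$.

\subsection{Grigorchuk groups}\label{sub:grig}

Throughout, $V=\{1,b,c,d\}$ is the Klein four-group. Let $\omega=(\omega_k)_{k\ge1}$ be a sequence of non-trivial homomorphisms $V\to\Z/2\Z$, of which there are three. Let $a$ be the homeomorphism of $\{0,1\}^\N$ which changes the first symbol. Let $v\in V$ fix the point $o=111\cdots$ and act elsewhere by
\[
v(1^{k-1}0\,z)=1^{k-1}0\;a^{\omega_k(v)}(z)\qquad(k\ge1,\ z\in\{0,1\}^\N).
\]
The \emph{Grigorchuk group} $G_\omega$ is generated by these homeomorphisms. Let $i(\omega)\in\{1,2,3\}$ be the number of homomorphisms which occur infinitely often in $\omega$. We use the following results of \cite{Gri}:
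\begin{itemize}
\item[(1)] if $i(\omega)=1$, then $G_\omega$ is virtually abelian;
\item[(2)] if $i(\omega)\ge2$, then $G_\omega$ has intermediate growth;
\item[(3)] if $i(\omega)=3$, then $G_\omega$ is a torsion group.
\end{itemize}
We call $\omega$ \emph{binary} if $i(\omega)=2$ and $\omega_k(d)=1$ for all $k$. In this case the kernel of each $\omega_k$ is $\{1,b\}$ or $\{1,c\}$, and both kernels occur infinitely often.

\subsection{Germs}\label{sub:germ}

Let $G_\omega^0$ be the subgroup of those elements of $G_\omega$ which are the identity on some neighbourhood of $o$. Put $X_\omega=G_\omega/G^0_\omega$, and let $\xi\in X_\omega$ be the trivial coset. For $g,h\in G_\omega$,
\begin{equation}\label{eq:germ}
hg\xi=g\xi\iff h\text{ is the identity on a neighbourhood of }go .
\end{equation}
Germs at $o$ were used by Erschler \cite{Ers} in her study of these groups. For the Schreier graphs of Grigorchuk groups and their relation to Toeplitz sequences, see \cite{Vor,MB}.

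\section{Construction of the counter-example.}\label{sec:construction}

We begin by defining a family of groups with free parameters, and by showing that all of them have subexponential growth. The parameters are chosen afterwards.

\subsection{A technical lemma.}\label{sub:tech}

Fix integers $m_0\ge1$ and $m_k>L_k\ge5$ for $k\ge1$. Put $X_k=\{0,1,\dots,2m_k-1\}$. Let $\sigma_0$ be the identity of $X_0$. For $k\ge1$, let $\sigma_k$ be the involution of $X_k$ which exchanges $4$ and $5$, reverses the interval $\{8,9,\dots,2L_k-1\}$, and fixes all other points.

Define involutions of $X_k$ by
\[
a=\prod_{i=0}^{m_k-1}(2i,\ 2i+1),\qquad d=\prod_{i=1}^{m_k-1}(2i-1,\ 2i),\qquad b=\sigma_kd\sigma_k .
\]
Note that $\sigma_k$ commutes with $a$. On $X_0$ we have $b=d$. For $k\ge1$, the involutions $b$ and $d$ agree outside two sets of four points, on which they are given by
\[
\begin{array}{ll}
d=(3,4)(5,6),\qquad & d=(7,\ 8)(2L_k-1,\ 2L_k),\\
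b=(3,5)(4,6), & b=(7,\ 2L_k-1)(8,\ 2L_k).
\end{array}
\]
Thus $b$ and $d$ commute, and with $c=bd$ we get an action of $V$ on $X_k$. It fixes the endpoints $0$ and $2m_k-1$.

Let $\pi:V\to\Z/2\Z$ be the homomorphism with kernel $\{1,c\}$. Put $\Omega_k=\prod_{i\ge k}X_i$ and $o_k=(0,0,\dots)\in\Omega_k$. For $x\in X_k$, $z\in\Omega_{k+1}$ and $v\in V$, define recursively
\begin{equation}\label{eq:recursion}
a(x,z)=(ax,z),\qquad
v(x,z)=\begin{cases}
(x,\,vz), & x=0,\\
(x,\,a^{\pi(v)}z), & x=2m_k-1,\\
(vx,\,z), & \text{otherwise},
\end{cases}
\end{equation}
with $vo_k=o_k$. This is an action of $\langle a\rangle*V$ on $\Omega_k$. We denote by $\Gamma_k$ the resulting group of permutations of $\Omega_k$.

The next proof follows the contraction method of Grigorchuk \cite{Gri}, in the form where the words that do not contract are counted separately (compare \cite{BP}). The new point is that the transposition $(4,5)$ alone produces the contraction, uniformly in $m_k$ and $L_k$.

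\begin{lem}\label{lem:growth}
For every choice of the parameters, $\Gamma_0$ has subexponential growth.
\end{lem}

\begin{proof}
For $g\in\Gamma_k$, let $|g|$ be the least number of letters from $V$ in a word in $\{a\}\cup V$ representing $g$. If $|g|=n$, then
\begin{equation}\label{eq:word}
g=a^{\alpha}v_n\,a\,v_{n-1}\cdots a\,v_1a^{\beta},\qquad \alpha,\beta\in\{0,1\},\quad v_j\in\{b,c,d\}.
\end{equation}
The number of $g\in\Gamma_k$ with $|g|\le n$ is submultiplicative in $n$. So the limit
\[
h_k=\lim_{n\to\infty}\frac1n\log\#\{g\in\Gamma_k:|g|\le n\}
\]
exists, and $h_k\le\log3$ by \eqref{eq:word}. Since $|g|$ is at most the word length, it suffices to prove $h_0=0$.

Every $g\in\Gamma_k$ has the form $g(x,z)=(gx,g_xz)$ with $g_x\in\Gamma_{k+1}$. It is determined by a permutation of $X_k$ and the elements $g_x$. To compute $g_x$, follow the trajectory of $x$ in $X_k$ as the letters of \eqref{eq:word} are applied. When $v_j$ is applied, exactly one trajectory is at $0$, and it collects the letter $v_j$. The trajectory at $2m_k-1$ collects $a^{\pi(v_j)}$. By \eqref{eq:recursion}, $g_x$ is the product of the letters collected by $x$. In particular $\sum_x|g_x|\le|g|$.

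For each $\eta>0$, the ball of radius $r$ in $\Gamma_{k+1}$ has at most $C_\eta e^{(h_{k+1}+\eta)r}$ elements. There are at most $(r+1)^{2m_k}$ ways to prescribe lengths $|g_x|$ with sum at most $r$. Hence, for fixed $k$ and $r\to\infty$,
\begin{equation}\label{eq:count1}
\#\Big\{g\in\Gamma_k:\sum_x|g_x|\le r\Big\}\le e^{h_{k+1}r+o(r)} .
\end{equation}
This gives $h_0\le h_1$.

Now let $k\ge1$. Call an index $j\ge1$ of the word \eqref{eq:word} \emph{returning} if one of the following holds:
\begin{itemize}
\item[(i)] $j+2\le n$ and $v_{j+1}=c$;
\item[(ii)] $j+5\le n$, the letters $v_{j+1},\dots,v_{j+4}$ lie in $\{b,d\}$, and $v_{j+2}\ne v_{j+3}$.
\end{itemize}
Consider the trajectory which collects $v_j$. In case (i) it continues as
\[
0\xrightarrow{a}1\xrightarrow{c}1\xrightarrow{a}0 .
\]
In case (ii) it continues in one of the two ways
\begin{gather*}
0\xrightarrow{a}1\xrightarrow{v_{j+1}}2\xrightarrow{a}3\xrightarrow{d}4\xrightarrow{a}5\xrightarrow{b}3\xrightarrow{a}2\xrightarrow{v_{j+4}}1\xrightarrow{a}0,\\
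0\xrightarrow{a}1\xrightarrow{v_{j+1}}2\xrightarrow{a}3\xrightarrow{b}5\xrightarrow{a}4\xrightarrow{d}3\xrightarrow{a}2\xrightarrow{v_{j+4}}1\xrightarrow{a}0 .
\end{gather*}
In each case it comes back to $0$ without visiting $2m_k-1$. So the next letter it collects, namely $v_{j+2}$ or $v_{j+5}$, again lies in $V$. A run of consecutive letters from $V$ multiplies to a single element of $V$. Therefore, if the word has $R$ returning indices, then
\begin{equation}\label{eq:contract}
\sum_x|g_x|\le n-R .
\end{equation}

Fix $0<\delta<1/10$. We count the words with $R\le\delta n$. By (i), such a word has at most $\delta n+2$ letters $c$. Let $i$ be an index with $v_i\ne v_{i+1}$. Then either $i\le2$, or $i\ge n-2$, or one of $v_{i-1},\dots,v_{i+2}$ is $c$, or $i-2$ is returning by (ii). So there are at most
\[
4+4(\delta n+2)+\delta n=5\delta n+12
\]
such indices $i$. The number of these words is thus at most
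\begin{equation}\label{eq:count2}
12\sum_{i\le5\delta n+12}\binom ni2^i\le e^{\theta(\delta)n+o(n)},
\end{equation}
where $\theta(\delta)=-5\delta\log(5\delta)-(1-5\delta)\log(1-5\delta)+5\delta\log2$.

An element of length $n$ is either represented by a word counted in \eqref{eq:count2}, or satisfies $\sum_x|g_x|\le(1-\delta)n$ by \eqref{eq:contract}. Using \eqref{eq:count1}, we obtain
\[
h_k\le\max\{\theta(\delta),\ (1-\delta)h_{k+1}\}\qquad\text{for all }k\ge1 .
\]
Iterating, $h_1\le\max\{\theta(\delta),(1-\delta)^j\log3\}$ for every $j$. Let $j\to\infty$ and then $\delta\to0$. We get $h_1=0$, and hence $h_0=0$.
\end{proof}

\subsection{Proof of main theorem.}\label{sub:proof}

Here is the plan. The elements $t=da$ and $s=ba$ of $\Gamma_0$ move the point $o_0$ along the same path, except on the blocks reversed by some $\sigma_k$. These blocks lie near the multiples of a period $l_k$, as in \cite{LS}, and they have small density. However, they fill most of a long initial interval, and this makes the averages oscillate. Recurrence is destroyed separately, by the hole of a Toeplitz sequence attached to a Grigorchuk group. We then take the product of the two examples.

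Put $l_{-1}=1$ and $l_k=2m_kl_{k-1}$. Each integer $n\ge0$ has a unique expansion
\[
n=\sum_{k\ge0}r_k(n)\,l_{k-1},\qquad 0\le r_k(n)<2m_k .
\]
For $k\ge1$, define
\[
D_k=\Big\{n\ge0:\ \min\{r_k(n),\,2m_k-1-r_k(n)\}\in\{2\}\cup\{4,\dots,L_k-1\}\Big\},
\]
and let $E$ be the set of $n\ge0$ which lie in none of the sets $D_k$. Writing
\[
R_k=\{r\in\Z:2l_{k-1}\le|r|\le L_kl_{k-1}\},
\]
we have
\begin{equation}\label{eq:Dk}
\Z\cap[4l_{k-1},L_kl_{k-1})\ \subset\ D_k\ \subset\ R_k+l_k\Z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: divergence.} Take an integer $K>1/\epsilon$, and put
\[
m_0=1,\qquad L_k=k+4,\qquad m_k=2^kKL_k\quad(k\ge1).
\]
At most $2L_k$ of the $2m_k$ values of the digit $r_k$ are excluded in $E$, and the digit $0$ is never excluded. Hence
\begin{equation}\label{eq:large}
\frac{\#(E\cap[0,l_k))}{l_k}\ge1-\sum_{j=1}^k\frac{L_j}{m_j}\ge1-\frac1K>1-\epsilon .
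\end{equation}
On the other hand, \eqref{eq:Dk} gives
\begin{equation}\label{eq:small}
\frac{\#(E\cap[0,L_kl_{k-1}))}{L_kl_{k-1}}\le\frac4{L_k}\longrightarrow0 .
\end{equation}

Let $(Y_1,\nu_1)$ be the Bernoulli action of $\Gamma_0$ over the orbit of $o_0$. Put $T_1=(da)^{-1}$ and $S_1=(ba)^{-1}$. Let $f_1(y)=1$ if $y(o_0)>1/2$, and $f_1(y)=-1$ otherwise. The function $f_1\circ T_1^n$ reads the coordinate $(da)^no_0$, and $f_1\circ S_1^n$ reads the coordinate $(ba)^no_0$. Distinct coordinates are independent. So Lemma \ref{lem:digits} below yields
\begin{equation}\label{eq:corr}
\int f_1(T_1^ny)f_1(S_1^ny)\,d\nu_1(y)=1_E(n)\qquad(n\ge0).
\end{equation}

\medskip
\noindent\textbf{Step 2: non-recurrence.} Fix a binary sequence $\omega$. In this step $a,b,c,d$ are the generators of $G_\omega$, and $t=da$. In the Bernoulli action over $X_\omega$, consider the sets
\[
A_u=\{y:y(\xi)>y(u\xi)\},\qquad u\in\{b,c\}.
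\]
They have measure $1/2$ by Lemma \ref{lem:hole}(1) below. Let $n\ne0$, and take $u\in\{b,c\}$ as in Lemma \ref{lem:hole}(2), so that $u$ fixes $t^n\xi$ and $t^nu\xi$. Then
\begin{align*}
t^nA_u&=\{y:y(t^n\xi)>y(t^nu\xi)\},\\
(utu)^nA_u&=\{y:y(ut^nu\xi)>y(ut^n\xi)\}=\{y:y(t^nu\xi)>y(t^n\xi)\},
\end{align*}
and these two sets are disjoint. Let $G_\omega\times G_\omega$ act coordinatewise on the product $(Y_2,\nu_2)$ of two copies of the Bernoulli action. Put
\[
A_2=A_b\times A_c,\qquad T_2=(t,t)^{-1},\qquad S_2=(btb,ctc)^{-1}.
\]
Then $\nu_2(A_2)=1/4$, and we have shown that
\begin{equation}\label{eq:nonrec}
T_2^{-n}A_2\cap S_2^{-n}A_2=\emptyset\qquad\text{for all }n\ne0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: the product.} On $Y=Y_1\times Y_2$ with the product measure, put $T=T_1\times T_2$, $S=S_1\times S_2$, $A=Y_1\times A_2$ and $f(y_1,y_2)=f_1(y_1)$. Statement 2 follows from \eqref{eq:nonrec}. Statement 3 follows from \eqref{eq:large}, \eqref{eq:small} and \eqref{eq:corr}.

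The group generated by $T$ and $S$ is a quotient of a finitely generated subgroup of $\Gamma_0\times G_\omega\times G_\omega$. It has subexponential growth by Lemma \ref{lem:growth} and Subsection \ref{sub:grig}. If it had polynomial growth, the theorems of Gromov and Leibman recalled in Section \ref{sec:1} would contradict statement 2. This proves statement 1.
\end{proof}

\begin{lem}\label{lem:digits}
For every choice of the parameters and every $n\ge0$, one has $(da)^no_0=(ba)^no_0$ if and only if $n\in E$.
\end{lem}

\begin{proof}
Write $t=da$ and $s=ba$ at every level. Fix $k$ and put $m=m_k$. On $X_k$, the element $t$ is the cycle
\[
0\to2\to\dots\to2m-2\to2m-1\to2m-3\to\dots\to1\to0 .
\]
For $0\le r<2m$, let $x_r=t^r0$. Thus $x_r=2r$ if $r<m$, and $x_r=2(2m-1-r)+1$ if $r\ge m$. Put $e_r=0$ in the first case and $e_r=1$ in the second. During one turn of the cycle, the trajectory of $0$ collects $a$ at step $m$ and $d$ at step $2m$. Therefore
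\[
t^r(0,z)=(x_r,\,a^{e_r}z),\qquad t^{2m}(0,z)=(0,\,tz).
\]
On $X_k$ we have $s=\sigma_kt\sigma_k$, and $\sigma_k$ commutes with $a$ and fixes both endpoints. So the trajectory of $0$ under $s$ collects $a$ at step $m$ and $b$ at step $2m$, and
\[
s^r(0,z)=(\sigma_kx_r,\,a^{e_r}z),\qquad s^{2m}(0,z)=(0,\,sz).
\]
For $n=r+2mn'$ it follows that
\[
t^no_k=(x_r,\,a^{e_r}t^{n'}o_{k+1}),\qquad s^no_k=(\sigma_kx_r,\,a^{e_r}s^{n'}o_{k+1}).
\]
These points are equal if and only if $\sigma_kx_r=x_r$ and $t^{n'}o_{k+1}=s^{n'}o_{k+1}$.

The first condition always holds for $k=0$. For $k\ge1$, the points moved by $\sigma_k$ are $2i$ and $2i+1$ with $i\in\{2\}\cup\{4,\dots,L_k-1\}$, and $\lfloor x_r/2\rfloor=\min\{r,2m-1-r\}$. The lemma follows by applying this to the digits of $n$ one after another.
\end{proof}

\begin{lem}\label{lem:hole}
Let $\omega$ be binary and let $t=da\in G_\omega$. Then:
\begin{itemize}
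\item[(1)] the four points $v\xi$, $v\in V$, are distinct;
\item[(2)] for each $n\ne0$ there is $u\in\{b,c\}$ which fixes $t^nv\xi$ for every $v\in V$;
\item[(3)] the points $t^n\xi$, $n\in\Z$, are distinct.
\end{itemize}
\end{lem}

\begin{proof}
Each $v\ne1$ satisfies $\omega_k(v)=1$ for infinitely many $k$. So it is not the identity on any neighbourhood of $o$, which gives (1).

Since $\omega_k(d)=1$ for all $k$, we have $d(0z)=0\,a(z)$ and $d(1z)=1\,d(z)$. Thus $t$ changes the first symbol, and $t^2(1z)=1\,t(z)$. It follows that if $n$ is an odd multiple of $2^{k-1}$, then $t^no$ begins with $1^{k-1}0$. In particular $t^no\ne o$ for $n\ne0$, which gives (3).

For such $n$, let $u$ be the non-trivial element of $\ker\omega_k$. It is the identity on the cylinder $1^{k-1}0$, which is a neighbourhood of $t^no=t^nvo$. Now (2) follows from \eqref{eq:germ}.
\end{proof}

The letter $u$ in (2) is constant on each progression $2^{k-1}+2^k\Z$. As a function of $n$, it is a Toeplitz pattern with a single hole, at $n=0$.

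\section{General case.}\label{sec:general}

We first show that the divergence in Theorem \ref{main} can be arranged along any sequence. For the squares, Lian and Shi \cite{LS} bound the effect of the overwriting by counting quadratic residues. We are free to choose the periods, so a compactness argument can replace this count.

\begin{thm}\label{thm:seq}
Let $(p(n))_{n\ge1}$ be a sequence of non-negative integers tending to infinity. Then Theorem \ref{main} holds with $\gamma(p(n))$ in place of $\gamma(n)$ in statement 3.
\end{thm}

\begin{proof}
Only the choice of the parameters in Step 1 has to be changed. For $F\subset\Z$, put $P_N(F)=\frac1N\#\{1\le n\le N:p(n)\in F\}$. By a diagonal argument there is an infinite set $\mathcal N\subset\N$ such that $P(F)=\lim_{N\in\mathcal N}P_N(F)$ exists for every periodic set $F$. For $r\in\Z$, the numbers $P(r+j!\,\Z)$ decrease to a limit $\alpha(r)$ as $j\to\infty$, and $\sum_r\alpha(r)\le1$.

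Choose $m_0$ so that $\sum_{|r|\ge l_0}\alpha(r)<\epsilon/4$. Suppose that the parameters of index less than $k$ are chosen, and write $F_j=R_j+l_j\Z$. We make three choices, in this order.
\begin{itemize}
\item[(a)] Take $N'_k\ge k$ with $P_{N'_k}([0,4l_{k-1}))<1/k$. Then take $L_k\ge5$ with $L_kl_{k-1}>p(n)$ for all $n\le N_k'$. This determines $R_k$.
\item[(b)] Take $N_k\in\mathcal N$ with $N_k\ge k$, $P_{N_k}(R_k)<1/k$, and $P_{N_k}(F_j)<P(F_j)+1/k^2$ for $1\le j<k$.
\item[(c)] Take for $m_k>L_k$ a factorial so large that $l_k-L_kl_{k-1}>p(n)$ for all $n\le N_k$, and
\[
P(F_k)<\sum_{r\in R_k}\alpha(r)+2^{-k-2}\epsilon .
\]
\end{itemize}
By (a) and \eqref{eq:Dk}, we have $P_{N_k'}(E)<1/k$.

The sets $R_k$ are pairwise disjoint and lie in $\{|r|\ge l_0\}$, so $\sum_kP(F_k)<\epsilon/2$. Let $n\le N_k$. By (c), the number $p(n)$ lies in no $D_j$ with $j>k$, and it lies in $F_k$ only if it lies in $R_k$. Hence \eqref{eq:Dk} and (b) give
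\[
P_{N_k}(E)\ge1-\sum_{j=1}^{k-1}P_{N_k}(F_j)-P_{N_k}(R_k)\ge1-\frac\epsilon2-\frac2k .
\]
Together with \eqref{eq:corr}, this proves the theorem.
\end{proof}

We turn to the Grigorchuk groups. The second part of the next theorem shows that arbitrary data can be passed through the hole of Lemma \ref{lem:hole}. It rests on the fact that $1+b+c+d$ vanishes modulo $2$ except at the germs at $o$. This fact is known from the study of algebras of non-Hausdorff groupoids \cite{Nek,CEPSS}.

\begin{thm}\label{thm:grig}
Suppose that $i(\omega)=2$.
\begin{enumerate}
\item There are an action of $G_\omega$, elements $T,S\in G_\omega$ and a set $A$ of measure $1/4$ such that $T^{-n}A\cap S^{-n}A=\emptyset$ for all $n\ne0$.
\item For every sequence $\varphi:\Z\to\{-1,1\}$ there are an action of $G_\omega$, elements $T_1,\dots,T_4\in G_\omega$, measurable functions $f_1,\dots,f_4$ with values in $\{-1,1\}$ and a set $Z$ of measure $1/2$ such that, for all $n\in\Z$,
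\[
\prod_{i=1}^4f_i(T_i^ny)=\begin{cases}\varphi(n), & y\in Z,\\ 1, & y\notin Z.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\omega'=(\omega_2,\omega_3,\dots)$, and let $H$ be the subgroup of $G_\omega$ generated by $V$ and $aVa$. Restriction to the cylinders $0$ and $1$ gives a homomorphism $\psi:H\to G_{\omega'}\times G_{\omega'}$, with
\[
\psi(v)=(a^{\omega_1(v)},v),\qquad \psi(ava)=(v,a^{\omega_1(v)}).
\]
Both coordinates of $\psi$ are onto, because $\omega_1$ is non-trivial. So $G_{\omega'}$ is a quotient of a subgroup of $G_\omega$. By Subsection \ref{sub:bern}, we may discard an initial segment of $\omega$. After renaming $b,c,d$, we may thus assume that $\omega$ is binary and that $\omega_1(c)=0$.

\medskip
1. We have $\psi(c)=(1,c)$ and $\psi(aca)=(c,1)$. Since both coordinates are onto, $\psi(H)$ contains $C\times C$, where $C$ is the normal closure of $c$ in $G_{\omega'}$.

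We claim that $ab$ has finite order in $G_\eta$ for every sequence $\eta$ such that $\eta_k(b)=0$ for some $k$. If $\eta_1(b)=0$, then $(ab)^2$ acts on the two cylinders as $(b,b)$, so $(ab)^4=1$. If $\eta_1(b)=1$, then $(ab)^2$ acts on them as $(ba,ab)$, computed for the shifted sequence. The claim follows by induction on $k$.

Let $m$ be the order of $ab$ in $G_{\omega'}$, and let $t=da\in G_{\omega'}$. As $d=bc$, we have $t^m\equiv(ba)^m=1$ modulo $C$. Hence $(t^m,t^m)$ and $(bt^mb,ct^mc)$ belong to $C\times C\subset\psi(H)$. The sequence $\omega'$ is binary, so \eqref{eq:nonrec} holds for it. Applying \eqref{eq:nonrec} to the multiples of $m$, we get the required example for the group $\psi(H)$. It lifts to $G_\omega$ by Subsection \ref{sub:bern}.

\medskip
2. Let $t=da\in G_\omega$ and $J=\{j\in\Z:\varphi(j)=-1\}$. The group $G_\omega$ acts by automorphisms on the abelian group of all functions $X_\omega\to\Z/2\Z$, with $g1_F=1_{gF}$. Let $w$ be the indicator function of $\{t^{-j}\xi:j\in J\}$, and let $w_0$ be that of $V\xi$. By Lemma \ref{lem:hole}(3),
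\[
\sum_{v\in V}vt^nw=\sum_{j\in J}\ \sum_{v\in V}1_{\{vt^{n-j}\xi\}},
\]
and at each point of $X_\omega$ at most four terms on the right are non-zero.

If $j\ne n$, then $t^{n-j}\xi$ has a non-trivial stabilizer in $V$, by Lemma \ref{lem:hole}(2). Each point of its $V$-orbit is then counted an even number of times, so the inner sum vanishes. If $j=n$, the inner sum is $w_0$, by Lemma \ref{lem:hole}(1). Thus
\begin{equation}\label{eq:linear}
\sum_{v\in V}vt^nw=\begin{cases}w_0, & n\in J,\\ 0, & n\notin J.\end{cases}
\end{equation}

Let $M$ be the countable abelian group generated by the orbits of $w$ and $w_0$. Let $Y$ be the compact group of homomorphisms $M\to\{-1,1\}$, with its Haar measure. The formula $(gy)(q)=y(g^{-1}q)$, $q\in M$, defines an action of $G_\omega$ on $Y$. For $v\in V$, put
\[
T_v=vt^{-1}v,\qquad f_v(y)=y(vw).
\]
Then $f_v(T_v^ny)=y(vt^nw)$. By \eqref{eq:linear}, the product $\prod_{v\in V}f_v(T_v^ny)$ equals $y(w_0)$ for $n\in J$, and equals $1$ for $n\notin J$. Take $Z=\{y:y(w_0)=-1\}$. It has measure $1/2$ because $w_0\ne0$.
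\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Statement 3 implies statements 1 and 2, as explained in Section \ref{sec:1}. If statement 3 fails, then $i(\omega)=2$ by Subsection \ref{sub:grig}. The first part of Theorem \ref{thm:grig} then contradicts \eqref{eq:rec}. The second part, applied to a sequence $\varphi$ whose Ces\`aro averages diverge, shows that the averages \eqref{eq:conv} need not converge.
\end{proof}

\section{Further remarks.}

Take for $\varphi$ in Theorem \ref{thm:grig} the Liouville function on $\N$, and let $\mu$ be the M\"obius function. Then for every $y\in Z$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)\prod_{i=1}^4f_i(T_i^ny)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)^2=\frac6{\pi^2}.
\]
So multiple ergodic averages with M\"obius weight need not tend to zero in groups of intermediate growth.

The analogue of van der Waerden's theorem fails as well. Let $\omega$ be binary, and fix a linear order $\prec$ on $X_\omega$. Colour $g=(g_1,g_2)\in G_\omega\times G_\omega$ with one of four colours, according to whether $g_1\xi\prec g_1b\xi$ and whether $g_2\xi\prec g_2c\xi$. The computation in Step 2 shows that $g\,(t,t)^n$ and $g\,(btb,ctc)^n$ have different colours for every $g$ and every $n\ne0$.

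The loss $\epsilon$ in Theorem \ref{main} cannot be removed for examples of our type. Let $t,s$ generate a group of subexponential growth acting on a set, and let $x$ be a point of this set. Put $u_n=t^{-n}s^n$ and $c_n=u_{n+1}u_n^{-1}=t^{-n}(t^{-1}s)t^n$. The elements $c_n$ generate a normal subgroup with cyclic quotient, which is finitely generated by a theorem of Rosset \cite{Ros}. It is therefore generated by any sufficiently long run of consecutive $c_n$. So if $t^nx=s^nx$ on a long enough interval, then $t^nx=s^nx$ for all $n$. Otherwise the times with $t^nx\ne s^nx$ have bounded gaps, and hence positive lower density.

Our arguments do not decide whether the averages \eqref{eq:conv} with $k=2$ or $k=3$ converge in the groups $G_\omega$ with $i(\omega)=2$. They also give no information on groups of much slower growth. For instance, when $\omega$ alternates between two homomorphisms, Erschler \cite{Ers} proved that the balls of $G_\omega$ eventually have at least $\exp(n/\log^{2+\epsilon}n)$ elements. This suggests the following question.

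\begin{ques}
Suppose that the balls of a finitely generated group satisfy $\#B(n)\le\exp(Cn^\alpha)$ for some $C>0$ and $\alpha<1$. Does the group have the multiple recurrence property and the mean convergence property?
\end{ques}

\end{document}
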